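\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Robust}{Robust}
\DeclareMathOperator{\SAT}{SAT}
\DeclareMathOperator{\key}{key}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\Rob}[1]{k\text{-}\Robust(#1)}
\newcommand{\Robs}[1]{k\text{-}\Robust^{*}(#1)}
\newcommand{\start}{\mathsf{start}}
\newcommand{\rej}{\mathsf{rej}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[No dichotomy for robust satisfiability]{Robust Satisfiability Has the Full Power of NP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A constraint instance is $k$-robustly satisfiable if every locally compatible assignment to $k$ variables extends to a solution. Dichotomy theorems are known for this problem when the notion of local compatibility may be chosen to suit the template. We show that for the original notion, due to Abramsky, Gottlob and Kolaitis, there is no dichotomy unless $\PP=\NP$. For each $k\geq 2$, every problem in $\NP$ is polynomial-time Turing equivalent to $k$-robust satisfiability over some finite template.

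For each $k\geq 76$ the template can be taken to be Boolean, under the convention that no constraint repeats a variable. In that setting even the analogue of Schaefer's theorem fails. It also follows that, unless $\PP=\NP$, no algorithm recognises the templates for which robust satisfiability is tractable.
\end{abstract}

\maketitle

\section{Introduction}
Every constraint satisfaction problem (CSP) over a finite template is in $\PP$ or is $\NP$-complete. Schaefer~\cite{Sch} proved this for Boolean templates, Feder and Vardi~\cite{FV} conjectured it in general, and Bulatov~\cite{Bul} and Zhuk~\cite{Zhuk} proved the conjecture. To obtain other complexities from a CSP one must pass to infinite templates, as in Bodirsky and Grohe~\cite{BG}. It is natural to ask how far the dichotomy extends when the template stays finite and the question asked about an instance is changed.

\emph{Robust satisfiability} asks whether every assignment to $k$ variables that is compatible with each individual constraint extends to a solution. Abramsky, Gottlob and Kolaitis~\cite{AGK} introduced the problem in connection with hidden-variable models in quantum mechanics, following work of Gottlob~\cite{Got} on minimal constraint networks. They proved $\NP$-completeness for robust versions of $3$-colouring and $3\SAT$. Jackson~\cite{Jac} obtained further hardness results and applied them to semigroup varieties.

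The first general classification is due to Ham~\cite{Ham}. She allows local compatibility to be specified by a finite set $\mathcal F$ of primitive-positive formul{\ae}. For each Boolean template she shows that $(2,\mathcal F)$-robust satisfiability is either in $\PP$ for every $\mathcal F$, or $\NP$-complete for some $\mathcal F$. In the second case there is a gap: it is hard even to tell robustly satisfiable instances from those with no solution, or with only constant solutions. The All or Nothing Theorem of Ham and Jackson~\cite{HJ}, combined with the CSP dichotomy, extends this alternative to all finite core templates and all $k$. In these theorems $\mathcal F$ is chosen after the template. They therefore leave open the classification of the original problem of~\cite{AGK}, in which the meaning of local compatibility is fixed. Ham's article closes by asking whether algebraic methods could lead to dichotomy conjectures for variants of the CSP.

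We show that no such dichotomy holds for the original problem, unless $\PP=\NP$. Our Universality Theorem (Theorem~\ref{thm:main}) states that for each $k\geq2$, every problem in $\NP$ is polynomial-time Turing equivalent to $k$-robust satisfiability over a finite template. Graph isomorphism, integer factorisation and Ladner's intermediate problems~\cite{Lad} all occur in this way. For $k\geq 76$ they occur over the domain $\{0,1\}$, when instances are required to have distinct variables in each constraint.

The reason is that robustness restricts the \emph{shape} of an instance. Two constraints that overlap in an unintended way can imply a condition on a few variables which no single constraint displays, and such an instance is not robust. We design templates for which the surviving instances look locally like a grid. At the same time we hide the information carried by the grid from every set of $k$ variables, so that on these instances robustness is the same as satisfiability.

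Several ingredients are borrowed. Encoding a machine by a grid, and ignoring the parts of the grid that are not properly supported, is the method by which Feder and Vardi~\cite{FV} showed that monotone monadic SNP with inequality has the full power of $\NP$; see also Kun and Ne\v{s}et\v{r}il~\cite{KN}. Spreading one variable over many to obtain robustness goes back to~\cite{Got,AGK}, and we use ordinary additive secret sharing for it. The parity constraints in the Boolean construction are those of Tseitin~\cite{Tse}. What is new is the use of robustness to enforce the grid. Over $\{0,1\}$ this is the main difficulty, since the values cannot record what role a variable plays.

\subsection{Organisation of article}
Section~\ref{sec:robust} defines the problems, and Section~\ref{sec:back} gives background on reductions and machines. The Universality Theorem and its consequences are stated in Section~\ref{sec:main}. Section~\ref{sec:tight} introduces tight instances and shows that they capture $\NP$. Sections~\ref{sec:general} and~\ref{sec:boolean} prove the two parts of the theorem, and Section~\ref{sec:conclusion} lists what remains open.

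\section{Robust satisfiability}\label{sec:robust}

\begin{defn}
A \emph{template} $\mathbb A=\langle A;\Gamma\rangle$ is a finite set $A$ with a finite set $\Gamma$ of finitary relations on $A$. It is \emph{Boolean} if $A=\{0,1\}$. An \emph{instance} consists of a finite set $V$ of variables and a finite set of constraints $\langle(v_1,\dots,v_n),r\rangle$, where $r\in\Gamma$ is $n$-ary and $v_1,\dots,v_n\in V$. A \emph{solution} is a map $V\to A$ sending the tuple of each constraint into its relation.

An instance is \emph{repetition-free} if the variables within each constraint are distinct. A variable is \emph{isolated} if it occurs in no constraint.
\end{defn}

\begin{defn}
Let $S\subseteq V$. An assignment $\alpha\colon S\to A$ is \emph{locally compatible} if, for every constraint $\langle(v_1,\dots,v_n),r\rangle$, there is $(a_1,\dots,a_n)\in r$ with $a_i=\alpha(v_i)$ whenever $v_i\in S$.
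\end{defn}

\noindent\fbox{\parbox{0.95\textwidth}{\emph{The $k$-robust satisfiability problem $\Rob{\mathbb A}$.}\\
Instance: an instance $I$ over $\mathbb A$.\\
Question: can every locally compatible assignment to $k$ variables of $I$ be extended to a solution?}}
\medskip

This is the $(k,\mathcal F)$-robust problem of~\cite{Ham} when $\mathcal F$ defines all projections of the relations in $\Gamma$. We write $\Robs{\mathbb A}$ for the same question asked only of repetition-free instances. That convention is used, for example, in de Haan and Szeider's treatment of robust constraint satisfaction~\cite{dHS}. Both problems lie in $\NP$, as only polynomially many solutions need be exhibited.

Call an instance \emph{vacuous} if it has no locally compatible assignment to $k$ variables. This can be tested in polynomial time. Vacuous instances are YES instances, and every other YES instance has a solution. Some authors require a YES instance to have a solution, or consider all sets of at most $k$ variables. Our results hold for those versions too: only the treatment of vacuous instances changes.

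\section{Background: reductions and machines}\label{sec:back}

\begin{defn}
A problem $Q$ \emph{reduces conjunctively} to a language $L$ if there is a polynomial-time algorithm that, given an instance of $Q$, either answers it correctly or produces a list of words, all of which lie in $L$ if and only if the answer is YES. We say that $Q$ \emph{has the complexity of} $L$ if, in addition, there is a polynomial-time Karp reduction from $L$ to $Q$.
\end{defn}

In that case $Q$ and $L$ are polynomial-time Turing equivalent. Conjunctions are natural here because an instance may have many connected components. We use Ladner's theorem in the following form.

\begin{thm}[\cite{Lad}]\label{thm:ladner}
If $\PP\neq\NP$, then there is a language $L\in\NP\setminus\PP$ to which $\SAT$ is not polynomial-time Turing reducible.
\end{thm}

We next fix a normal form for verifiers. Let $L\subseteq\{0,1\}^*$ be in $\NP$. Choose a polynomial $p$ and a polynomial-time predicate $W$ such that $x\in L$ if and only if $W(x,y)$ holds for some $y\in\{a,b\}^{p(|x|)}$. There is a deterministic one-tape machine $M$, with input alphabet $\{0,1,a,b\}$, having the following properties.
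\begin{enumerate}[\quad\rm(M1)]
\item On input $w$ the initial tape is $\cdots\Diamond\Diamond\triangleright w\,\Box\Box\cdots$, with the head on $\triangleright$. The head never moves to the left of $\triangleright$, and this symbol is never overwritten or written elsewhere.
\item On every input of length $n$, the machine halts after exactly $\tau(n)$ steps, with the head on $\triangleright$. Here $\tau$ is polynomially bounded and $\tau(n)>n$. After halting, the configuration stays fixed.
\item The machine rejects $w$ if and only if $w=xy$, where $x\in\{0,1\}^*$, $y\in\{a,b\}^{p(|x|)}$ and $W(x,y)$ fails.
\end{enumerate}
Property (M2) comes from the usual oblivious simulation~\cite[Chapter~1]{AB}. Each step is performed by a full sweep over a work area, and both the length of that area and the number of sweeps are computed from $n$ alone.

Let $\Theta$ be the finite set of \emph{cell contents}: tape symbols, and pairs consisting of a state and a tape symbol. Write $\start$ and $\rej$ for the pairs formed by $\triangleright$ with the initial state and the rejecting state, respectively. There is a function $f\colon\Theta^3\to\Theta$ giving the next content of a cell from the present contents of that cell and its two neighbours. If none of the three contains the head, then $f$ returns the middle one.

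\section{Main results}\label{sec:main}

\begin{thm}[Universality Theorem]\label{thm:main}
Let $L\in\NP$ and let $k\geq2$.
\begin{enumerate}[\quad\rm(1)]
\item There is a template $\mathbb A$ such that $\Rob{\mathbb A}$ has the complexity of $L$.
\item If $k\geq76$, then there is a Boolean template $\mathbb A$ such that $\Robs{\mathbb A}$ has the complexity of $L$.
\end{enumerate}
In both cases $\mathbb A$ can be computed from $k$ and a polynomially clocked verifier for $L$. The Karp reduction sends members of $L$ to YES instances that have a solution, and non-members to non-vacuous instances that have none.
\end{thm}

We list three consequences. Each is stated for $\Rob{\mathbb A}$ with $k\geq 2$ fixed. Each also holds, with the same proof, for $\Robs{\mathbb A}$ over Boolean templates when $k\geq76$.

\begin{cor}[No dichotomy]\label{cor:nodich}
If $\PP\neq\NP$, then there is a template $\mathbb A$ for which $\Rob{\mathbb A}$ is neither in $\PP$ nor $\NP$-hard, even under Turing reductions.
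\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:main} to the language of Theorem~\ref{thm:ladner}.
\end{proof}

The gap problems studied in~\cite{Ham,HJ} have no dichotomy in this setting either. Say that a set of instances \emph{separates} if it contains every YES instance that has a solution, and contains no instance without a solution.

\begin{cor}[Intermediate gaps]
If $\PP\neq\NP$, then there is a template for which no separating set is in $\PP$, but some separating set is not $\NP$-hard.
\end{cor}
\begin{proof}
Take the template of Corollary~\ref{cor:nodich}, built from $L$. By the last sentence of Theorem~\ref{thm:main}, the language $L$ reduces to every separating set. The set of non-vacuous YES instances separates, and it is Turing reducible to $L$.
\end{proof}

\begin{cor}[No effective classification]
If $\PP\neq\NP$, then no algorithm decides, given $\mathbb A$, whether $\Rob{\mathbb A}$ is in $\PP$. Nor does any algorithm decide whether it is $\NP$-complete.
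\end{cor}
\begin{proof}
Given a Turing machine $T$, let $L_T$ consist of the words $x\in\SAT$ such that $T$ does not halt on the empty input within $|x|$ steps. A clocked verifier for $L_T$, and hence a template $\mathbb A$, can be computed from $T$. If $T$ halts, then $L_T$ is finite and $\Rob{\mathbb A}$ is in $\PP$. Otherwise $L_T=\SAT$ and $\Rob{\mathbb A}$ is $\NP$-complete.
\end{proof}

\section{Sorted languages and tight instances}\label{sec:tight}

Both constructions pass through the following restricted form of the CSP.

\begin{defn}
A \emph{sorted language} $\Delta$ consists of a finite set of \emph{sorts}, a finite domain $D$, and finitely many non-empty relations $\rho\subseteq D^{\sigma(\rho)}$, where each $\sigma(\rho)$ is a non-empty set of sorts. In an instance of $\Delta$, each variable has a sort and occurs in at least one constraint. A constraint applies some $\rho$ to one variable of each sort in $\sigma(\rho)$.

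Two distinct variables are \emph{neighbours} if they occur in a common constraint. The instance is \emph{tight} if no variable has two neighbours of the same sort.
\end{defn}

\begin{pro}\label{pro:grid}
For every $L\in\NP$ there is a sorted language $\Delta$ such that
\begin{enumerate}[\quad\rm(a)]
\item from a word $x$ one can compute in polynomial time a non-empty tight instance $J_x$ that has a solution if and only if $x\in L$\textup;
\item satisfiability of tight instances reduces conjunctively to $L$.
\end{enumerate}
\end{pro}

\begin{proof}
We use the machine $M$ of Section~\ref{sec:back}.

\emph{The language.} The sorts are the elements of $\mathbb Z_5\times\mathbb Z_3$. The domain consists of $\Theta$, a new element $\bot$, and a \emph{marked} copy of each of $\Diamond,\start,0,1,a,b,\Box$. Extend $f$ so that it ignores marks and returns $\bot$ if any argument is $\bot$.

For each sort there are six unary relations, called \emph{labels}. They consist of marked elements:
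\[
\{\Diamond\},\quad\{\start\},\quad\{0\},\quad\{1\},\quad\{a,b\},\quad\{\Box\}.
\]
Give these labels, and their members, the ranks $0,1,2,2,3,4$, respectively. A pair of marked elements is \emph{in order} if the rank of the first is at most that of the second, and they are not both $\start$. Whether a pair is in order depends only on the two labels.

For each sort $s$ there is also a \emph{window} relation on the six sorts $s+(i,j)$, where $i\in\{-1,0,1\}$ and $j\in\{0,-1\}$. The coordinates with $j=0$ form its upper row, those with $j=-1$ its lower row, and the coordinate $s$ is its \emph{apex}. A tuple belongs to the window relation if
\begin{enumerate}[\quad\rm(W1)]
\item no entry of the upper row is marked;
\item any two marked entries side by side in the lower row are in order;
\item the apex entry is $f$ applied to the lower row, and is not $\rej$.
\end{enumerate}

\emph{The geometry of a tight instance.} Let $J$ be tight. Call $J$ \emph{flawed} if some variable has two different labels, or a labelled variable lies in the upper row of a window, or two labelled variables side by side in the lower row of a window are not in order. Flaws can be detected in polynomial time, and a flawed instance has no solution. Assume from now on that $J$ is not flawed.

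For a variable $v$ of sort $s$, let $R(v)$ and $D(v)$ be its neighbours of sorts $s+(1,0)$ and $s+(0,-1)$, when these exist. By tightness, $R$ and $D$ are injective partial maps, and each variable is the apex of at most one window. Tightness also gives the following.
\begin{itemize}
\item[($\dagger$)] Suppose that $u'=R(u)$ and that one of $u,u'$ is the apex of a window. Then the other lies in the upper row of that window, and $D(u')=R(D(u))$.
\end{itemize}

Give each labelled variable \emph{height} $0$. Give $v$ height $j+1$ if it is the apex of a window whose three lower variables have height $j$. A variable has at most one height, since an apex is unlabelled and determines its window. Heights are less than the number of variables and can be computed in polynomial time.

Suppose that $u$ and $R(u)$ both have heights. By ($\dagger$), if one height is positive then so is the other, and we may pass to $D(u)$ and $R(D(u))$. By induction, the two heights have a common value $j$, and $D^j(R(u))=R(D^j(u))$.

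A further induction now shows that a variable $v$ of height $j$ has a \emph{base}
\[
w_{-j},\dots,w_j,\qquad\text{where}\quad w_0=D^j(v)\quad\text{and}\quad w_{i+1}=R(w_i).
\]
All the $w_i$ are labelled, and consecutive ones lie side by side in the lower row of some window, so they are in order. In every solution, the value of $v$ is obtained from the values on its base by $j$ rounds of the rule $f$.

\emph{Critical variables.} Give the labelled variables any values permitted by their labels, and compute the value of each variable of positive height by the rule $f$. Consider $v$ of height $j$. Its base is in order, so it contains $\start$ at most once. If it does not contain $\start$, then the value of $v$ is not $\rej$.

Otherwise the base is a segment of an initial tape of $M$. Take this to be the tape with input $xy$, where $x\in\{0,1\}^*$ and $y\in\{a,b\}^*$ are the letters that follow $\start$ in the base. The value of $v$ is then the content of the cell corresponding to $w_0$ after $j$ steps. By (M2) and (M3), it is $\rej$ exactly when
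\[
w_0\text{ has label }\{\start\},\qquad j\geq\tau(|xy|),\qquad |y|=p(|x|),
\]
and $W(x,y)$ fails. Call $v$ \emph{critical} if the three displayed conditions hold. These conditions, and the word $x=x(v)$, depend only on the labels. We claim that
\begin{itemize}
\item[($\ddagger$)] $J$ has a solution if and only if $x(v)\in L$ for every critical $v$.
\end{itemize}

The forward implication follows from (W3). For the converse, let $v$ be critical. Since $j>|xy|$, its base contains a $\Box$ to the right of $y$. So the word $x(v)$ and the variables carrying $y$ are determined by $w_0$: follow $R$ from $w_0$ to the first $\Box$. Since $R$ is injective and $\start$ occurs only once in a base, the variables carrying $y$ are distinct. For the same reason, they are disjoint from those arising from any other variable labelled $\{\start\}$.

We may therefore choose a witness $y$ for all critical variables at once. Give the remaining labelled variables any permitted values, compute the variables of positive height by $f$, and give all other variables the value $\bot$. Conditions (W1) and (W2) hold because $J$ is not flawed. If all three lower variables of a window have heights, then their heights agree, and (W3) holds by our choice of witnesses. Otherwise one of them has value $\bot$, as does the apex, and (W3) holds again. This proves ($\ddagger$), and with it (b).

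\emph{The instance $J_x$.} Put $T=\tau(|x|+p(|x|))$. Take variables $(i,j)$ for $|i|\leq T$ and $0\leq j\leq T$, with sorts obtained by reduction modulo $5$ and $3$. Include a window with apex $(i,j)$ whenever $|i|<T$ and $j\geq1$. Label the row $j=0$ with $\{\Diamond\}$ for $i<0$ and $\{\start\}$ for $i=0$, followed by the letters of $x$, then $p(|x|)$ copies of $\{a,b\}$, and then $\{\Box\}$.

Neighbours differ by at most $2$ horizontally and at most $1$ vertically, so $J_x$ is tight. It is not flawed, and its only critical variable is $(0,T)$, whose word is $x$. Now (a) follows from ($\ddagger$).
\end{proof}

We next make the domain Boolean and hide the values from small sets of variables.

\begin{pro}\label{pro:hide}
Let $L\in\NP$ and $k\geq2$. There is a sorted language $\Delta$ with domain $\{0,1\}$ that satisfies \textup{(a)} and \textup{(b)} of Proposition~\ref{pro:grid}, and also the following.
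\begin{enumerate}[\quad\rm(a)]
\setcounter{enumi}{2}
\item Every relation has at least $k+1$ coordinates. If a tight instance has a solution, then every assignment to at most $k$ of its variables extends to a solution.
\end{enumerate}
\end{pro}

\begin{proof}
Let $\Delta_0$ be given by Proposition~\ref{pro:grid}, and choose a surjection from $\{0,1\}^{c}$ onto its domain, for some $c\geq1$. Let $P=\{1,\dots,c\}\times\{0,\dots,k\}$. An array in $\{0,1\}^P$ \emph{represents} the image of its vector of $c$ row sums, taken modulo $2$. Replace each sort $s$ by the sorts $(s,q)$ with $q\in P$. Replace each relation by the set of tuples of arrays that represent its members. This defines $\Delta$.

Splitting each variable of a tight $\Delta_0$-instance into an array gives a tight $\Delta$-instance, and one has a solution if and only if the other does. Every tight $\Delta$-instance arises in this way. Indeed, each constraint groups its variables into arrays, and by tightness an array is determined by any one of its members. If an array had two neighbouring arrays of the same sort, then its members would violate tightness. Thus (a) and (b) carry over.

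For (c), an assignment to at most $k$ variables leaves a free entry in every row of every array. The free entries can be chosen to reproduce the row sums of a given solution.
\end{proof}

Applying (c) to an instance with a single constraint shows that every projection of a relation of $\Delta$ onto at most $k$ coordinates is full.

\section{Towards universality: arbitrary domains}\label{sec:general}

Fix $L\in\NP$ and $k\geq2$. Let $\Delta$ be given by Proposition~\ref{pro:hide}, and let $\Sigma$ be its set of sorts. An element $e$ of the domain $A$ consists of
\begin{itemize}
\item a \emph{sort} $s\in\Sigma$,
\item a \emph{data bit}, and
\item a bit $\key_t(e)$ for each $t\in\Sigma\setminus\{s\}$.
\end{itemize}
For each relation $\rho$ of $\Delta$, let $\widehat\rho$ consist of all tuples $(e_s)_{s\in\sigma(\rho)}$ such that $e_s$ has sort $s$, the data bits form a tuple in $\rho$, and
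\[
\key_t(e_s)=\key_s(e_t)\qquad\text{for all distinct }s,t\in\sigma(\rho).
\]
Let $\mathbb A$ be the template on $A$ with these relations.

An instance over $\mathbb A$ is \emph{well-sorted} if no variable occurs at coordinates of two different sorts. An instance that is not well-sorted has no solution. A well-sorted instance $I$ becomes an instance $I_\Delta$ of $\Delta$ when we delete its isolated variables and replace each $\widehat\rho$ by $\rho$.

\begin{lem}\label{lem:keys}
Let $I$ be well-sorted and have at least one constraint. Then $I$ is not vacuous, and it is a YES instance of $\Rob{\mathbb A}$ if and only if $I_\Delta$ is tight and has a solution.
\end{lem}

\begin{proof}
Choose $k$ variables from one constraint. Give each its own sort, with all bits equal to $0$. This assignment is locally compatible, since projections onto at most $k$ coordinates of the relations of $\Delta$ are full. So $I$ is not vacuous. In particular, if $I$ is a YES instance, then $I_\Delta$ has a solution.

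Suppose that $I_\Delta$ is not tight. Then some variable $u$, of sort $s$ say, has distinct neighbours $v$ and $v'$ of the same sort $t$. Every solution $\varphi$ satisfies
\[
\key_s(\varphi(v))=\key_t(\varphi(u))=\key_s(\varphi(v')).
\]
Any constraint containing $u$ has at least $k-1$ variables whose sorts are neither $s$ nor $t$. Let $S$ consist of $k-2$ of these, together with $v$ and $v'$. Give each variable in $S$ its own sort and set all bits to $0$, except that $\key_s$ is $1$ at $v$. No variable in $S$ has sort $s$, so this assignment is locally compatible. It does not extend to a solution.

Finally, suppose that $I_\Delta$ is tight and has a solution. Let $\alpha$ be locally compatible on a set $S$ of $k$ variables. Then $\alpha$ gives each non-isolated variable of $S$ its own sort, and by Proposition~\ref{pro:hide}(c) its data bits extend to a solution of $I_\Delta$. The remaining requirements are equations between keys, one for each pair of neighbours. By tightness, each key occurs in at most one equation. If both neighbours lie in $S$, then $\alpha$ satisfies their equation. So the keys extend as well.
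\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
Send $x$ to $J_x$, regarded as an instance over $\mathbb A$. By Lemma~\ref{lem:keys}, this is a Karp reduction with the stated properties.

In the other direction, accept an instance $I$ if it is vacuous or has no constraints. Otherwise, reject it if it is not well-sorted or if $I_\Delta$ is not tight. In the remaining case, apply Proposition~\ref{pro:grid}(b), in the form given by Proposition~\ref{pro:hide}, to $I_\Delta$. This is correct by Lemma~\ref{lem:keys}. Every step in the construction of $\mathbb A$ is effective.
\end{proof}

Well-sorted instances are repetition-free. So part (1) does not depend on whether repeated variables are allowed.

\section{Towards universality: the Boolean domain}\label{sec:boolean}

Over $\{0,1\}$, sorts and keys can no longer be stored in the values. We replace each sorted variable by a system of parity equations, and arrange that robustness forces two such systems to coincide as soon as they have an equation in common.

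Fix $L\in\NP$ and $k\geq76$, and put $m=\lfloor k/4\rfloor-1$. Thus
\[
m\geq18\qquad\text{and}\qquad 4m+4\leq k\leq4m+7.
\]
Let $\Delta$ be given by Proposition~\ref{pro:hide}, and number its sorts $1,\dots,N$. Sums of Boolean values are taken modulo $2$. All instances in this section are repetition-free.

\subsection{Blocks and realisations}
A \emph{check} is a set $X$ of Boolean variables, standing for the equation $\sum_{z\in X}z=1$. Two checks \emph{meet} if they are distinct and not disjoint.

The \emph{block of sort $s$} is a system of checks arranged in layers $1,\dots,\ell$, where $\ell=2N+2+2s$. Each odd layer has $m$ checks and each even layer has $m+1$. The variables are as follows.
\begin{enumerate}[\quad\rm(i)]
\item For each pair of checks in consecutive layers, there is one variable lying in exactly those two checks.
\item Each check in the first layer has $m-3$ further variables, and each check in the last layer has $m-1$. These \emph{private} variables lie in no other check.
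\item For each sort $t\neq s$, one check has one further variable, the \emph{slot for $t$}. This \emph{slot check} lies in layer $2t+1$ if $s<t$, and in layer $2t+2$ if $s>t$.
\end{enumerate}
Each layer has at most one slot check, and layers $1,2,\ell-1,\ell$ have none. A check is \emph{plain} if all its variables are of type (i). The sizes of the checks are
\[
\begin{array}{l|ccc}
 & \text{first or last layer} & \text{plain} & \text{slot check}\\ \hline
\text{odd layer} & 2m-2 & 2m+2 & 2m+3\\
\text{even layer} & 2m-1 & 2m & 2m+1
\end{array}
\]
These six numbers are distinct. So the size of a check determines both its kind and the parity of its layer. The \emph{data bit} of a block is the sum of the private variables in its first layer.

Let $J$ be a tight instance of $\Delta$. Take disjoint blocks $B_u$, one for each variable $u$ of $J$, of the same sort as $u$. Whenever $u$ and $v$ are neighbours, of sorts $s$ and $t$, identify the slot of $B_u$ for $t$ with the slot of $B_v$ for $s$. Call the result the \emph{check system} of $J$. By tightness, each variable lies in at most two checks. Two checks that meet have exactly one common variable, and they lie in layers of opposite parity.

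For a relation $\rho$ of $\Delta$, consider the check system of the instance with the single constraint $\rho$, and fix an ordering of its variables. Let $r_\rho$ be the set of assignments that satisfy all its checks and whose data bits form a tuple in $\rho$. Our template is
\[
\mathbb A=\langle\{0,1\};\ \{r_\rho\mid\rho\text{ is a relation of }\Delta\}\rangle .
\]
The \emph{realisation} $\widehat J$ of a tight instance $J$ has the variables of the check system of $J$. For each constraint of $J$, with relation $\rho$, it has a constraint applying $r_\rho$ to the corresponding blocks. It is repetition-free and can be computed in polynomial time.

In an arbitrary instance over $\mathbb A$, each constraint carries copies of blocks and checks, which we say \emph{belong} to it. Checks with the same set of variables are regarded as equal. A \emph{visible equation} is either
\begin{itemize}
\item a check, or
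\item the sum of two checks that meet and belong to a common constraint.
\end{itemize}
An equation of the first kind has right-hand side $1$ and at least $2m-2$ variables. One of the second kind has right-hand side $0$ and at least $4m-6$ variables.

\subsection{Realisations are robust}

\begin{lem}\label{lem:cut}
Let $U$ be a set of checks in the check system of a tight instance. Let $\partial U$ be the set of variables lying in exactly one member of $U$. If $|\partial U|\leq k$, then $|U|\leq2$.
\end{lem}

\begin{proof}
Suppose that $U$ contains at least half of some layer of some block. If it contains at least half of the first layer of that block, then private variables give $|\partial U|\geq m(m-3)/2$. If not, then there are consecutive layers of which one has at least half of its checks in $U$ and the other has more than half outside $U$. In that case $|\partial U|\geq m^2/4$. Both bounds exceed $4m+7$, since $m\geq18$.

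So $U$ contains less than half of every layer. Each check in $U$ then has more than $m$ variables in $\partial U$. It has more than $m/2$ for each adjacent layer, and a check in the first or last layer also has at least $m-3$ private variables. Since $5m>k$, we get $|U|\leq4$.

Each member of $U$ therefore shares at most three variables with the other members, and so has at least $2m-5$ variables in $\partial U$. As $3(2m-5)>4m+7$, it follows that $|U|\leq2$.
\end{proof}

\begin{lem}\label{lem:linear}
Let $J$ be tight, and prescribe a value for the data bit of each block of $\widehat J$. Let $S$ be a set of at most $k$ variables of $\widehat J$. An assignment to $S$ extends to an assignment satisfying all checks, and having the prescribed data bits, if and only if it satisfies every visible equation whose variables lie in $S$.
\end{lem}

\begin{proof}
Consider the linear system formed by the checks and the equations prescribing the data bits. An assignment to $S$ extends to a solution of this system if and only if it satisfies every sum of these equations whose support lies in $S$.

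We first show that such a sum cannot use the data equation of any block $B$. In each layer of $B$, choose $m$ checks and index them by $\mathbb Z_m$. For $g\in\mathbb Z_m$ and $h\in\{1,\dots,m-3\}$, consider the path that visits check $g+(i-1)h$ in layer $i$, for each $i$. Let $P_{g,h}$ consist of the variables joining consecutive checks on this path, together with the $h$th private variable of its first check and the $h$th private variable of its last check.

The $m(m-3)$ sets $P_{g,h}$ are pairwise disjoint. Each has either $0$ or $2$ variables in each check. It has exactly one variable in the data equation of $B$, and none in any other data equation. Hence a sum that uses the data equation of $B$ has a variable in every $P_{g,h}$. Its support has size at least $m(m-3)>k$.

A sum supported in $S$ therefore uses only a set $U$ of checks, and its support is $\partial U$. By Lemma~\ref{lem:cut}, we have $|U|\leq2$. Two checks of $\widehat J$ that meet belong to a common constraint. So the sum is trivial, or is a visible equation, or is the sum of two disjoint checks contained in $S$. The lemma follows.
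\end{proof}

\begin{cor}\label{cor:complete}
\leavevmode
\begin{enumerate}[\quad\rm(1)]
\item In any instance over $\mathbb A$, an assignment to a set $S$ of at most $k$ variables is locally compatible if and only if it satisfies every visible equation whose variables lie in $S$.
\item Let $J$ be non-empty and tight. Then $\widehat J$ is not vacuous. It has a solution if and only if $J$ does, and in that case it is a YES instance of $\Robs{\mathbb A}$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Lemma~\ref{lem:linear} to each constraint separately, with data bits given by any tuple of the non-empty relation $\rho$.

For (2), the checks of $\widehat J$ have a common solution, by Lemma~\ref{lem:linear} with $S=\varnothing$. Its restriction to any $k$ variables is locally compatible by (1). The data bits of a solution of $\widehat J$ form a solution of $J$. Conversely, prescribe the data bits according to a solution of $J$. By (1) and Lemma~\ref{lem:linear}, every locally compatible assignment to $k$ variables then extends to a solution of $\widehat J$.
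\end{proof}

\subsection{Robust instances are realisations}
Let $I$ be an instance over $\mathbb A$. Let $\Lambda(I)$ be the set of assignments that satisfy all checks of $I$. It is empty or an affine space over $\mathbb Z_2$, and it contains every solution of $I$. Consider the following condition, which can be tested in polynomial time.
\begin{itemize}
\item[($*$)] Any two checks of $I$ that meet belong to a common constraint.
\end{itemize}

\begin{lem}\label{lem:meet}
Let $I$ be a YES instance of $\Robs{\mathbb A}$ such that $\Lambda(I)$ is non-empty and has dimension at least $k$. Then $I$ satisfies $(*)$.
\end{lem}

\begin{proof}
Call a set $E$ of variables a \emph{dependency} if $\sum_{z\in E}z$ is constant on $\Lambda(I)$, and call this constant its \emph{value}. A \emph{circuit} is a minimal non-empty dependency. Dependencies are closed under symmetric difference, so each is a disjoint union of circuits.

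\emph{Step 1: every circuit $E$ with $|E|\leq k$ is the support of a visible equation.} Regard the variables as affine functions on $\Lambda(I)$. Their linear parts span a space of dimension at least $k$. So we can enlarge $E$ to a set $S$ of $k$ variables by adding, one at a time, variables whose linear parts lie outside the span of those already chosen. Then $E$ is the only non-empty dependency contained in $S$.

The support of a visible equation is a non-empty dependency. If $E$ is not such a support, then every assignment to $S$ is locally compatible, by Corollary~\ref{cor:complete}(1). But an assignment that gives $E$ the wrong sum does not extend to a solution. This contradicts the assumption that $I$ is a YES instance.

\emph{Step 2: distinct checks have few variables in common.} Let $X$ and $Y$ be checks that meet. Then $X\sd Y$ is a non-empty dependency of value $0$, and
\[
|X\sd Y|\leq2(2m+3)-2=4m+4\leq k.
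\]
By Step~1, it is a disjoint union of supports of visible equations. It is not a single check, since a check has value $1$. It is too small to contain three disjoint checks. It is also too small to contain a visible equation of the second kind together with another, disjoint, visible equation, as these have at least $6m-8$ variables in total. Hence
\begin{equation}\label{eq:ZZ}
X\sd Y=Z\sd Z',
\end{equation}
where $Z$ and $Z'$ are checks that are either disjoint, or meet and belong to a common constraint. In both cases $|Z\cap Z'|\leq1$, so $|X\sd Y|\geq4m-6$. Since $|X|+|Y|\leq4m+6$, we obtain $|X\cap Y|\leq6$. This bound therefore holds for \emph{every} pair of distinct checks of $I$.

\emph{Step 3: conclusion.} Return to~\eqref{eq:ZZ}. At least $2m-3$ variables of $Z$ lie in $X\cup Y$. If $Z$ were different from both $X$ and $Y$, then Step~2 would allow at most $12$. So $Z\in\{X,Y\}$, and likewise $Z'\in\{X,Y\}$. Thus $\{Z,Z'\}=\{X,Y\}$. These two checks are not disjoint, so they belong to a common constraint.
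\end{proof}

\begin{lem}\label{lem:recognise}
From an instance $I$ satisfying $(*)$ one can compute in polynomial time a tight instance $J$ of $\Delta$ with the following property. After its isolated variables are removed and the others renamed, $I$ has the same solutions and the same visible equations as $\widehat J$.
\end{lem}

\begin{proof}
By $(*)$, two checks that meet lie in layers of opposite parity. This parity is determined by the size of a check, so it does not depend on the constraint in which we view the check. Consequently \emph{each variable of $I$ lies in at most two checks}.

\emph{Blocks with a common check have the same checks.} Let $B$ and $B'$ be blocks, possibly belonging to different constraints, that have a common check $X$. The size of $X$ shows that it is of the same kind in both.

If $X$ is plain, then each of its variables lies in a second check of $B$ and in a second check of $B'$. These two checks must be equal. So every check that meets $X$ lies in both blocks.

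If $X$ is not plain, we compare the number of plain checks of $B$ that meet $X$ with the number of variables of $X$ that lie in no second check of $B'$.
\begin{itemize}
\item For $X$ in the first layer, these numbers are $m+1$ and $m-3$.
\item For $X$ in the last layer, they are $m$ and $m-1$.
\item For a slot check $X$, they are at least $2m-2$, and $1$.
\end{itemize}
In each case the first number is larger. So some variable of $X$ lies both in a plain check of $B$ and in a second check of $B'$, and again these two checks are equal. Thus $B$ and $B'$ always have a common plain check.

The plain checks of $B$ form a connected graph under the relation of meeting, and every check of $B$ meets a plain one. Hence all checks of $B$ lie in $B'$, and by symmetry the two blocks have the same checks.

\emph{The checks of a block determine its structure.} The first layer consists of the checks of size $2m-2$. Layer $i$ consists of the checks at distance $i-1$ from the first layer, in the graph of meeting within the block. The number of layers determines the sort. Slot checks are recognised by their size. The slots and private variables are the variables lying in only one check of the block. So two blocks with a common check have the same sort, the same slot for each $t$, and the same data bit. We regard them as the same block.

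\emph{The instance $J$.} Take the blocks of $I$ as variables. For each constraint of $I$, with relation $r_\rho$, apply $\rho$ to its blocks.

Suppose that a block $B$ has two distinct neighbours of sort $t$. The slot of $B$ for $t$ then lies in a check of each of three distinct blocks. These checks are distinct, which is impossible. So $J$ is tight.

By $(*)$, two distinct blocks can share a variable only through checks that belong to a common constraint. The blocks are then neighbours, and the shared variable is the slot that is identified in the check system of $J$. Hence the checks of $I$ form exactly that system, and $I$ and $\widehat J$ have the same visible equations. In both instances, an assignment is a solution if and only if it satisfies all checks and its data bits solve $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)}]
By Corollary~\ref{cor:complete}(2), the map $x\mapsto\widehat{J_x}$ is a Karp reduction with the stated properties.

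In the other direction, let $I$ be a repetition-free instance, and proceed as follows.
\begin{enumerate}[\quad\rm(1)]
\item If $I$ is vacuous or has no constraints, accept.
\item Compute $\Lambda(I)$ by Gaussian elimination. If it is empty, reject. If its dimension is less than $k$, then list its fewer than $2^k$ elements, select the solutions of $I$, and decide the problem directly.
\item If $(*)$ fails, reject. This is correct by Lemma~\ref{lem:meet}.
\item Compute the tight instance $J$ of Lemma~\ref{lem:recognise}, and apply to it the conjunctive reduction to $L$ from Proposition~\ref{pro:hide}.
\end{enumerate}
It remains to justify the last step. If $J$ has no solution, then neither does $I$, and since $I$ is not vacuous it is a NO instance. Suppose that $J$ has a solution. By Corollary~\ref{cor:complete}(1) and Lemmas~\ref{lem:linear} and~\ref{lem:recognise}, every locally compatible assignment to at most $k$ non-isolated variables of $I$ extends to a solution. Isolated variables may take any values, so $I$ is a YES instance.

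The construction of $\mathbb A$ is again effective.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
The dichotomies of~\cite{Ham,HJ} depend on the freedom to enlarge $\mathcal F$. A large $\mathcal F$ displays the local consequences of overlapping constraints, so that robustness no longer limits the overlaps. With the compatibility notion of~\cite{AGK} it does limit them, and the resulting problems are as varied as $\NP$ itself. Unless $\PP=\NP$, no criterion in terms of polymorphisms, partial polymorphisms or anything else can sort them into tractable and $\NP$-complete cases.

Three questions remain. First, $0$-robust satisfiability is the CSP and has a dichotomy, while for $k\geq2$ there is none unless $\PP=\NP$. We do not know what happens for $k=1$. Second, we have not tried to optimise the constant $76$, and it would be interesting to find the least $k$ for which Boolean templates have the full power of $\NP$. Third, the Boolean construction needs repetition-free instances, because a variable repeated within a check cancels from its equation. Whether $\Rob{\mathbb A}$ has a dichotomy over Boolean templates when repetitions are allowed is not settled by our argument.

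\end{document}
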